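\documentclass[11pt]{amsart}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbf{M}}

\begin{document}

\title[Eigenvalue estimates on the canonical bundle]{A short proof of the eigenvalue estimates on the canonical bundle of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lu--Zhang--Zhu lower bounds for the eigenvalues of the Hodge Laplacian on $(m,0)$ forms, on a compact K\"ahler manifold of complex dimension $m$ with nonnegative scalar curvature. Their constants are improved and their bound on the Ricci curvature is not needed. No gradient estimate, iteration or heat kernel is used. The $k$-th eigenvalue is estimated by applying the Sobolev inequality to a single function, built from the most concentrated linear combination of the first $k$ eigenforms.
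\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this note we give an elementary proof of the main theorem of Lu, Zhang and Zhu \cite{LZZ}. That theorem concerns the eigenvalues $\lambda_k$ of the Hodge Laplacian on the canonical bundle of a compact K\"ahler manifold of complex dimension $m$. By Kobayashi--Wu \cite{KW}, positive scalar curvature forces $\lambda_1>0$. The theorem makes this quantitative, and gives an explicit bound $\lambda_k\ge c_1k^{1/m}$ with the exponent of Weyl's law. Its original proof passes through a new Bochner formula for the gradient of an $(m,0)$ form, two Moser iterations, an estimate of $\lambda_1+\cdots+\lambda_k$ and an induction on $k$.

Two older methods also lead from a Sobolev inequality to bounds of this type. The parabolic one estimates the scalar heat kernel as in Cheng--Li \cite{CL}, transfers the estimate to the bundle by the domination theorem of Hess--Schrader--Uhlenbrock \cite{HSU}, and takes the trace. See the survey \cite{Be}, and also \cite[Remark 1.4]{LZZ}. The elliptic one, due to P.~Li \cite{Li}, applies Moser iteration to the span $E$ of the first $k$ eigenforms. Its difficulty is that the Laplacian, which has norm $\lambda_k$ on $E$ in $L^2$, may have a larger norm in $L^p$. Wang--Zhou \cite[Theorem 3.2]{WZ}, and Cerocchi \cite[Proposition 2.4]{Ce} revisiting work of Gallot, deal with this by carrying a supremum over $E$ through every stage of the iteration.

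These last two arguments are the closest to ours. The point of this note is that it is enough to take the supremum once, at $p=\infty$. The maximizing form has a pointwise bounded Laplacian (Lemma \ref{main}), and its squared norm can then be handled by one application of the Sobolev inequality. Thus the iteration disappears, and neither the heat kernel nor its domination is needed to replace it.

We use the following notation. Throughout, $(\M,g_{i\bar j})$ is a compact connected K\"ahler manifold of complex dimension $m\ge2$ and volume $|\M|$. As in \cite{LZZ}, the scalar curvature is $R=g^{i\bar j}R_{i\bar j}$, which is half of the Riemannian one. The Hodge Laplacian $\Delta_d=dd^*+d^*d$ is nonnegative, on functions as well as on forms. Its eigenvalues on $(m,0)$ forms, counted with multiplicity, are $0\le\lambda_1\le\lambda_2\le\cdots$, and its first positive eigenvalue on functions is $\lambda_1^0$. The Sobolev constant $C_S$ is the least number for which all smooth functions $f$ satisfy
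\begin{equation}\label{sob}
\left(\int_\M|f|^{\frac{2m}{m-1}}\right)^{\frac{m-1}{m}}
\le C_S\left(\int_\M|\nabla f|^2+|\M|^{-\frac1m}\int_\M|f|^2\right).
\end{equation}

\begin{theorem}\label{thmain}
Assume that $R\ge0$ and $R\not\equiv0$. Then
\begin{gather}
\lambda_1\ge\frac{\lambda_1^0+\inf R}{\lambda_1^0+\sup R}\cdot\frac1{|\M|}\int_\M R,\label{first}\\
k\le\Big(\frac{m+2}2\Big)^{m+2}C_S^m\,|\M|\,\Big(2\lambda_k+|\M|^{-\frac1m}\Big)^m\qquad\text{for all }k\ge1.\label{count}
\end{gather}
In particular, let $K\ge0$ be arbitrary and put
\begin{align*}
c_0&=\min\Big\{\frac12\lambda_1^0+\inf R,\ \ \frac{\lambda_1^0}{2(\lambda_1^0+\sup R)}\,\frac1{|\M|}\int_\M R\Big\},\\
\Lambda&=2(2m)^{m+1}16^{2m(m-1)}C_S^m\,|\M|\,\Big(1+\frac{K+|\M|^{-\frac1m}}{c_0}\Big)^{m+1},\\
c_1&=\min\Big\{c_0,\ \Big(\frac m{\Lambda(m+1)}\Big)^{\frac1m}\Big\}.
\end{align*}
Then
\begin{equation}\label{lzz}
\lambda_1\ge c_0>0\qquad\text{and}\qquad\lambda_k\ge c_1k^{\frac1m}\quad\text{for all }k\ge1.
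\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{LZZ} is the statement \eqref{lzz} under the additional hypothesis $|Ric|\le K$. The two older methods above can also dispense with this hypothesis, and the parabolic one gives a smaller dimensional factor in \eqref{count}. Our contribution is the simpler proof. The gradient and heat kernel estimates of \cite{LZZ} are separate results, which are neither used nor reproved here.
\end{remark}

\begin{remark}
The individual tools are classical. The form in Lemma \ref{main} is a normalized reproducing kernel, and bounding $\dim E$ by a ratio of $L^\infty$ and $L^2$ norms goes back to \cite{Li}. Lemma \ref{MVI} is a variant of the truncation method of De Giorgi and Stampacchia, see \cite{St} and \cite[Chapter 2]{LU}, and the interpolation in its proof is the usual derivation of Nash's inequality \cite{Na} from \eqref{sob}. In Lemma \ref{lam1}, the reduction to a scalar problem and the weight $\lambda_1^0+R$ are taken from \cite[Lemma 2.8]{LZZ}. A different use of the Cauchy--Schwarz inequality removes the case distinctions made there.
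\end{remark}

Section 2 contains the whole argument: the classical Bochner formula for $(m,0)$ forms, three lemmas, and the deduction of Theorem \ref{thmain} from them.

\section{An extremal form and elliptic estimates}

We first collect the standard facts that will be used. Work at the center of normal holomorphic coordinates, and sum over repeated indices. On functions and on $(m,0)$ forms one has $\Delta_d=2\bar\partial^*\bar\partial=-2\nabla_i\nabla_{\bar i}$, and the Ricci identity for an $(m,0)$ form $\phi$ reads $\nabla_{\bar i}\nabla_i\phi=\nabla_i\nabla_{\bar i}\phi+R\phi$; see \cite[Chapter 3]{MK}. Inserting these in the product rule
\[
\nabla_i\nabla_{\bar i}|\phi|^2=\langle\nabla_i\nabla_{\bar i}\phi,\phi\rangle+\langle\phi,\nabla_{\bar i}\nabla_i\phi\rangle+|\nabla\phi|^2
\]
gives the classical Bochner formula
\begin{equation}\label{boch}
\frac12\Delta_d|\phi|^2=\operatorname{Re}\langle\Delta_d\phi,\phi\rangle-|\nabla\phi|^2-R|\phi|^2 .
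\end{equation}
The function $|\phi|$ is Lipschitz and satisfies Kato's inequality $|\nabla|\phi||\le|\nabla\phi|$ almost everywhere. By approximation, real Lipschitz functions $f$ satisfy both \eqref{sob} and the Poincar\'e inequality
\begin{equation}\label{poin}
\int_\M|\nabla f|^2\ge\lambda_1^0\left[\int_\M f^2-\frac1{|\M|}\Big(\int_\M f\Big)^2\right].
\end{equation}
We fix smooth $L^2$ orthonormal $(m,0)$ forms $\phi_j$ with $\Delta_d\phi_j=\lambda_j\phi_j$.

The proof has three steps: 1.~a form of height one, with small mass and bounded Laplacian; 2.~a mean value inequality, which says that the mass cannot be too small; 3.~the bound for $\lambda_1$.

\begin{lemma}[Main Lemma]\label{main}
For every $k\ge1$ there is a smooth $(m,0)$ form $\phi$ with
\[
\max_\M|\phi|=1,\qquad\int_\M|\phi|^2\le\frac{|\M|}k,\qquad\max_\M|\Delta_d\phi|\le\lambda_k .
\]
\end{lemma}

\begin{proof}
Let $N$ be the maximum of $\sum_{j=1}^k|\phi_j|^2$, attained at $x_0$. This function has integral $k$, so $N\ge k/|\M|$. By the Cauchy--Schwarz inequality, for any complex numbers $b_j$,
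\begin{equation}\label{cs}
\Big|\sum_{j=1}^kb_j\phi_j\Big|^2\le N\sum_{j=1}^k|b_j|^2\qquad\text{on }\M .
\end{equation}
The canonical bundle has rank one, so we may write $\phi_j(x_0)=a_je$ with $|e|=1$ and $\sum_{j=1}^k|a_j|^2=N$. Put
\[
\phi=\frac1N\sum_{j=1}^k\bar a_j\phi_j .
\]
Then $\phi(x_0)=e$ and $\int_\M|\phi|^2=1/N\le|\M|/k$. Taking $b_j=\bar a_j/N$ in \eqref{cs} gives $|\phi|\le1$. Taking $b_j=\lambda_j\bar a_j/N$ gives $|\Delta_d\phi|\le\lambda_k$, because $0\le\lambda_j\le\lambda_k$.
\end{proof}

The second step involves functions only.

\begin{lemma}\label{MVI}
Let $u\ge0$ be a smooth function with $\max_\M u=1$ and $\Delta_du\le b$, where $b\ge0$ is a constant. Then
\[
1\le\Big(\frac{m+2}2\Big)^{m+2}A^m\int_\M u,\qquad\text{where }A=C_S\big(b+|\M|^{-\frac1m}\big).
\]
\end{lemma}

\begin{proof}
The function $F(t)=\int_\M(u-t)_+^2$ is $C^1$, with $F'(t)=-2\int_\M(u-t)_+$. It is positive on $[0,1)$ and vanishes at $1$. The mean value theorem, applied to $F^{1/(m+2)}$ on $[0,1]$, gives a level $t\in(0,1)$ at which
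\[
F(0)^{\frac1{m+2}}=-\frac1{m+2}\,F(t)^{-\frac{m+1}{m+2}}F'(t).
\]
In terms of $f=(u-t)_+$, this says
\begin{equation}\label{level}
\Big(\frac{m+2}2\Big)^{m+2}\int_\M u^2=\frac{\big(\int_\M f\big)^{m+2}}{\big(\int_\M f^2\big)^{m+1}} .
\end{equation}
Since $0\le f\le1$, we have $\int_\M f^2\le\int_\M f$ and
\[
\int_\M|\nabla f|^2=\int_\M\langle\nabla f,\nabla u\rangle=\int_\M f\,\Delta_du\le b\int_\M f .
\]
So the right side of \eqref{sob} is at most $A\int_\M f$. H\"older's inequality with exponents $\frac{m+1}2$ and $\frac{m+1}{m-1}$, followed by \eqref{sob}, now gives
\[
\Big(\int_\M f^2\Big)^{m+1}\le\Big(\int_\M f\Big)^2\Big(\int_\M f^{\frac{2m}{m-1}}\Big)^{m-1}\le A^m\Big(\int_\M f\Big)^{m+2}.
\]
Hence the right side of \eqref{level} is at least $A^{-m}$. As $u^2\le u$, the lemma follows.
\end{proof}

It remains to treat the first eigenvalue.

\begin{lemma}\label{lam1}
If $R\ge0$, then \eqref{first} holds.
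\end{lemma}

\begin{proof}
Write $\mu=\lambda_1^0$ and $f=|\phi_1|$, so that $\int_\M f^2=1$. Integrate \eqref{boch} for $\phi_1$, and apply Kato's inequality and \eqref{poin}:
\[
\lambda_1=\int_\M\big(|\nabla\phi_1|^2+Rf^2\big)\ge\int_\M(\mu+R)f^2-\frac\mu{|\M|}\Big(\int_\M f\Big)^2 .
\]
By the Cauchy--Schwarz inequality, $\big(\int_\M f\big)^2\le\int_\M(\mu+R)f^2\cdot\int_\M(\mu+R)^{-1}$. Since $1-\frac{\mu}{\mu+R}=\frac R{\mu+R}$, we obtain
\[
\lambda_1\ge\int_\M(\mu+R)f^2\cdot\frac1{|\M|}\int_\M\frac R{\mu+R}
\ge\frac{\mu+\inf R}{\mu+\sup R}\cdot\frac1{|\M|}\int_\M R .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Inequality \eqref{first} is Lemma \ref{lam1}. Let $\phi$ be the form of Lemma \ref{main} and put $u=|\phi|^2$. Then $\max_\M u=1$ and $\int_\M u\le|\M|/k$. By \eqref{boch} and $R\ge0$,
\[
\Delta_du\le2|\Delta_d\phi|\,|\phi|\le2\lambda_k .
\]
Lemma \ref{MVI} with $b=2\lambda_k$ now gives \eqref{count}.

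To get \eqref{lzz} we compare constants. We have $c_0>0$ because $\int_\M R>0$, and \eqref{first} gives $\lambda_k\ge\lambda_1\ge2c_0$. Therefore
\[
2\lambda_k+|\M|^{-\frac1m}\le2\Big(1+\frac{|\M|^{-\frac1m}}{c_0}\Big)\lambda_k .
\]
Also $\frac{m+2}2\le m$, so \eqref{count} implies
\[
k\le\frac m2\,(2m)^{m+1}C_S^m\,|\M|\,\Big(1+\frac{|\M|^{-\frac1m}}{c_0}\Big)^m\lambda_k^m\le\Lambda\lambda_k^m .
\]
Thus $\lambda_k\ge(k/\Lambda)^{1/m}\ge c_1k^{1/m}$.
\end{proof}

\end{document}
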